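# Two limit cycles and steady-state congestion collapse in the Perry–Whitt overload control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry and Whitt showed that the fluid limit of two service pools under a threshold overload control can have a periodic orbit. They conjectured that this orbit is unique and attracts every endless oscillation. We classify the endless oscillations over their whole parameter range. There are at most two periodic orbits, and almost every endless oscillation converges geometrically to the larger one. Uniqueness holds in their numerical example but fails in general. We also find a sharp threshold for the stochastic system. If shared customers are served at relative rate μ ≥ 1/3, the stationary distributions always converge to the uncongested fixed point. For every μ < 1/3 there is an open set of parameters for which they converge instead to the congested periodic orbit.

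## 1. The model and the results

### 1.1 The model

We study the symmetric X model under the FQR-ART control of Perry and Whitt [1]. There are two customer classes and two pools of $n$ servers. Each class arrives at Poisson rate $\lambda n$. Service is exponential, at rate $1$ in a customer's own pool and at rate $\mu$ in the other pool. Each waiting customer abandons at rate $\theta$. Throughout,

$$0<\theta\le\mu<1,\qquad 0<\lambda<1,\qquad \kappa>0,\qquad 0<\tau<1 .$$

This contains the range treated in [1], where also $\theta<\mu$ and $\lambda\le1-\tau$.

Let $Q_i$ be the length of queue $i$, and $Z_{ij}$ the number of class-$i$ customers in pool $j$. Routing obeys three rules.

1. No server idles while its own queue is nonempty.
2. When both queues are nonempty, a freed server of pool $i$ takes class $j\ne i$ if and only if $Q_j-Q_i>\kappa n$ and $Z_{ij}\le\tau n$.
3. When a queue is empty, any Markovian rule is allowed, subject to two restrictions. At most one customer enters service per event. Class $j$ enters pool $i\neq j$ only if $Q_j-Q_i\ge\kappa n-1$ before the event.

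Rule 3 includes the spare-capacity rule of [1].

Divide the state by $n$, and write $a=z_{21}$, $b=z_{12}$, $\Delta=q_2-q_1$ and $\nu=1-\mu$. While both queues are positive, the drift is

$$
\begin{aligned}
\dot q_1&=\lambda-\theta q_1-(1-\nu a)+g_1-g_2,&\qquad \dot a&=g_1-\mu a,\\
\dot q_2&=\lambda-\theta q_2-(1-\nu b)-g_1+g_2,& \dot b&=g_2-\mu b,
\end{aligned}\tag{1}
$$

where $g_1=(1-\nu a)\mathbf 1\{\Delta>\kappa,\ b\le\tau\}$ and $g_2=(1-\nu b)\mathbf 1\{\Delta<-\kappa,\ a\le\tau\}$. The equations for $(\Delta,a,b)$ are closed and do not contain $\lambda$. We call them the *reduced system*.

As in [1], a *half-cycle* starts from

$$\Delta=D>\kappa,\qquad b=\tau,\qquad a=\tau-u,\qquad 0<u\le\tau .$$

Its *sharing phase* lasts until $\Delta=\kappa$. If $a>\tau$ at that time, a *release phase* with $g_1=g_2=0$ lasts until $a=\tau$. If then $\Delta<-\kappa$, we interchange the labels and start the next half-cycle.

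A reduced solution is *endless* if this continues forever. An *endless oscillation* is a solution of (1) whose reduced solution is endless and whose queues stay positive. "Periodic orbit" always refers to an endless solution. Convergence to an orbit means convergence of the starting states and phase lengths of the half-cycles. This implies the convergence required in [1, Definition 4.4].

### 1.2 Previous results

Theorem numbers refer to the arXiv version of [1]. Perry and Whitt proved that endless oscillations exist for some parameters (Theorem 5.5), and that a periodic orbit then exists (Theorem 5.4). They treated convergence to an orbit only for a simplified approximating system (Theorem 6.1).

For (1) itself, their Conjecture 5.1 asserts that the periodic orbit is unique and attracts every endless oscillation. Their Theorem D.2 states that the scaled stationary distributions always converge to the fixed point $\xi^*$, which has empty queues, no sharing, and $z_{11}=z_{22}=\lambda$. I know of no later progress on these questions.

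### 1.3 New results

Put
$$\alpha=\theta/\mu,\qquad c=\nu/\mu,\qquad \varphi(x)=\int_1^x s^{-\alpha}ds,\qquad \langle t\rangle=\frac{1-e^{-\theta t}}\theta .$$

**Theorem 1 (classification).** Let $\kappa_c=\kappa_c(\mu,\theta,\tau)$ be given by (8) if $\mu<1/3$ and $\tau<(1-3\mu)/(1+\mu)$. Otherwise let $\kappa_c=0$. The reduced system behaves as follows.

(a) If $\kappa>\kappa_c$, there is no endless solution.

(b) If $\kappa=\kappa_c$, there is exactly one periodic orbit, and every endless solution converges to it.

(c) If $\kappa<\kappa_c$, there are exactly two periodic orbits: a hyperbolic saddle $\Gamma_-$ and a larger hyperbolic attractor $\Gamma_+$. For each $u\in(0,\tau]$ there is a threshold $D_c(u)$ such that the solution from $(D,u)$

- is not endless if $D<D_c(u)$;
- converges to $\Gamma_-$ if $D=D_c(u)$;
- converges geometrically to $\Gamma_+$ if $D>D_c(u)$.

In case (b) we write $\Gamma_-=\Gamma_+$. On $\Gamma_\pm$, suppose the sharing phase has length $T$ and raises $a$ from $w$ to $\tau x$. Define $\lambda_\pm$ by

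$$1-\lambda_\pm=\frac{1-e^{-\theta T}+\theta\kappa+\alpha\nu w\,x^\alpha\varphi(x)}{x^\alpha-e^{-\theta T}} .\tag{2}$$

**Theorem 2 (the conjecture).** Each of $\Gamma_\pm$ extends uniquely to a periodic solution of (1). Its queues are positive if and only if $\lambda>\lambda_\pm$. Every endless oscillation converges to one of these solutions, and none converges to $\Gamma_\pm$ if $\lambda<\lambda_\pm$.

Hence the conjectured uniqueness and convergence hold if $\lambda_+<\lambda<\lambda_-$. They fail if $\kappa<\kappa_c$ and $\lambda>\max(\lambda_-,\lambda_+)$. Both cases occur. For $\mu=\kappa=0.1$ and $\theta=\tau=0.01$, they hold at $\lambda=0.98$, which is the example in [1, §7.3], and fail at $\lambda=0.99$.

**Theorem 3 (steady state).** Let $\pi_n$ be a stationary distribution of the scaled Markov chain.

(a) If $\mu\ge1/3$, then $\pi_n\Rightarrow\delta_{\xi^*}$. Moreover, the stationary mean of the unscaled number $Z_{12}+Z_{21}$ is bounded in $n$.

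(b) For each $\mu<1/3$ there is $\tau_0>0$ with the following property. If
$$\tau<\tau_0,\qquad \kappa,\theta\le\tau^{3/4},\qquad \tau\le1-\lambda\le\tau^{3/4},$$
then $\kappa<\kappa_c$, $\lambda>\lambda_+$, and $\pi_n$ converges weakly to the time-average measure on $\Gamma_+$.

In case (b) each pool could handle its own arrivals, yet a positive fraction of customers abandons in steady state as $n\to\infty$. This disproves Theorem D.2 of the arXiv version of [1]. The proof given there assumes that a path of a stationary process cannot be strictly monotone on an interval. A periodic orbit with uniformly random phase shows that it can.

**Credit for methods.** The half-cycle reduction is from [1]. Eventual monotonicity for planar monotone maps goes back to de Mottoni and Schiaffino [2]; see also [3], and [4] for separating curves. Comparing exponential entrance and exit costs is the idea of Freidlin and Wentzell [5]. Stationary distributions that concentrate on a limit cycle are known in other models [6]. No result of these papers is assumed below.

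## 2. The half-cycle map

During the sharing phase,
$$a(t)=1-(1-\tau+u)e^{-t},\qquad b(t)=\tau e^{-\mu t},\qquad \dot\Delta=-\theta\Delta-h,$$
where $h=2-\nu a-\nu b\ge2\mu$.

The function $Y=a-b$ is increasing and concave, with $Y(0)=-u$. It satisfies
$$\dot Y=1-a+\mu b,\qquad h=2\dot Y+(1+\mu)Y .$$
Write $Y=Y^0-ue^{-t}$, where $Y^0\ge0$ does not depend on $u$. Put $\beta=1+\mu-2\theta\ge\nu$ and
$$J=\int_0^Te^{\theta t}Y\,dt=J^0-uJ^1,\qquad J^0=\int_0^Te^{\theta t}Y^0dt,\qquad J^1=\int_0^Te^{(\theta-1)t}dt .$$
From now on, $Y$, $\dot Y$ and $h$ without an argument are evaluated at $T$.

The sharing phase has length $T$ exactly when $D=\kappa e^{\theta T}+P$, where integration by parts gives

$$P=\int_0^Te^{\theta t}h(t)\,dt=2(e^{\theta T}Y+u)+\beta J.\tag{3}$$

We use the abbreviations
$$A=a(T),\quad B=b(T),\quad w=\tau-u,\quad \delta=1-A,\quad \rho=\frac u{1-w},\quad m=1-e^{-T}=\frac{A-w}{1-w}.$$
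Thus $T=\log((1-w)/\delta)$, and $\rho\le m$ whenever $A\ge\tau$. Let $F(A,u)=\kappa e^{\theta T}+P$. Then $F_A>0$, and $F\to\infty$ as $A\to1$.

During the release phase, $a$ and $b$ decay at rate $\mu$, and $\dot\Delta=-\theta\Delta-\nu(a-b)$. The phase lasts $\mu^{-1}\log(A/\tau)$. Integrating, the next half-cycle has $u_{\rm new}=U(A,u)$ and $D_{\rm new}=G(A/\tau,u_{\rm new})$, where

$$U(A,u)=\frac{\tau Y}{A}=\tau-\frac{\tau^2e^{-\mu T}}A,\qquad G(x,u)=cu\varphi(x)-\kappa x^{-\alpha}.$$

The function $G(\cdot,u)$ increases from $-\kappa$ to $\infty$ on $(1,\infty)$. We may therefore label every starting state by a point $(x,u)\in\mathcal X=(1,\infty)\times(0,\tau]$, through $D=G(x,u)$. The half-cycle map is then

$$\Phi(x,u)=(A/\tau,\ U(A,u)),\qquad\text{where } F(A,u)=G(x,u).$$

Its domain is $\mathcal U=\{G(x,u)>F(\tau,u)\}$. Since $F>\kappa$, a solution is endless exactly when all its iterates lie in $\mathcal U$. We order $\mathcal X$ componentwise.

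**Lemma 4.** If $p\in\mathcal U$, $\tilde p\ge p$ and $\tilde p\ne p$, then $\tilde p\in\mathcal U$ and both coordinates of $\Phi(\tilde p)-\Phi(p)$ are positive. All entries of the Jacobian $\Phi'$ are positive.

*Proof.* Both $G/u$ and $U$ have positive partial derivatives. Writing the equation for $A$ as $F/u=G/u$, it suffices to show that $\partial_u(F/u)<0$ for $A\ge\tau$.

At fixed $A$ we have $u\,\partial_uT=\rho$. Also $ue^{-T}=\rho\delta$ and $h=2\delta+2\mu B+(1+\mu)Y$. So (3) gives
$$e^{-\theta T}(F-uF_u)=\kappa(1-\theta\rho)+\beta e^{-\theta T}J^0+2\rho Y\Big(\frac1\rho-\frac{\mu B}Y-\frac{1+\mu}2\Big).$$
Since $\rho\le m$ and $Y\ge\tau-B=B(e^{\mu T}-1)$, the last bracket is at least
$$\tfrac12\big(\coth(T/2)-\mu\coth(\mu T/2)\big).$$
This is positive because $s\coth s$ is increasing. ∎

**Lemma 5.** Every endless orbit $p_k=(x_k,u_k)$ of $\Phi$ converges to a fixed point.

*Proof.* If $p_k$ and $p_{k+1}$ are comparable for some $k$, the sequence is monotone from then on.

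Suppose they never are. Take two points with $x<\tilde x$ and $u>\tilde u$. If their images have $A\ge\tilde A$, then $U(A,u)>U(\tilde A,\tilde u)$, so the images are comparable. Hence the sign pattern of $p_{k+1}-p_k$ never changes.

In both cases each coordinate is eventually monotone. For $k\ge1$ we have $x_k<1/\tau$ and $cu_k(x_k-1)\ge G(p_k)>\kappa$. So the limit exists and lies in $\mathcal X$. Since $F\ge2\mu T$, the sharing times are bounded, so the limit has $\tau x<1$. By continuity it is a fixed point. ∎

### The fixed-point equation

Suppose $A=\tau x>\tau$ and $u=U(A,u)$, that is, $Y=ux$. Chebyshev's integral inequality and the concavity of $Y(\cdot)$ give

$$e^{-\theta T}J\ge\langle T\rangle\,u(x-1)/2>0,\qquad\text{hence}\qquad P>2u(1+x).\tag{4}$$

At a fixed point, $P<cu\varphi(x)\le cu(x-1)$. Together with (4), this forces $x(1-3\mu)>1+\mu$. So a fixed point requires

$$\mu<\frac13,\qquad x>x_*:=\frac{1+\mu}{1-3\mu},\qquad \tau x_*<1.\tag{5}$$

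In the rest of §2 and in §§3–4 we assume $\mu<1/3$ and $\tau x_*<1$.

The equation $u=U(A,u)$ can be written as

$$w(1-w)^\mu=\tau^2(1-A)^\mu/A.\tag{6}$$

The left side has positive derivative on $[0,\tau]$, because $\tau<1/(1+\mu)$. The right side decreases from $\tau(1-\tau)^\mu$ to $0$ as $A$ runs from $\tau$ to $1$. Thus (6) defines a smooth curve $u=u(A)$, along which $u$ and $T$ have positive derivatives.

On this curve, with $x=A/\tau$, set

$$N=\kappa(e^{\theta T}+x^{-\alpha})+P,\qquad R(A)=\frac N{u\varphi(x)}.\tag{7}$$

The fixed points of $\Phi$ correspond to the solutions of $R(A)=c$ in $(\tau x_*,1)$. Define

$$\kappa_c=\max\Big\{0,\ \sup_{\tau x_*<A<1}\frac{cu\varphi(x)-P}{e^{\theta T}+x^{-\alpha}}\Big\}.\tag{8}$$

## 3. The key inequality

**Proposition 6.** At every critical point of $R$ in $(\tau x_*,1)$ we have $R''>0$.

*Proof.* Primes denote derivatives in $A$ along the curve (6). Let $c_0$ be the critical value. Then $N-c_0u\varphi$ has a double zero at the critical point, and we must show that its second derivative there is positive.

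**Step 1: identities along the curve.** Put
$$j=\frac{u'}u,\qquad \sigma=\frac{T'}j,\qquad \zeta=\frac1{Aj},\qquad y=\frac\tau w=xe^{\mu T},\qquad \varepsilon=\frac\mu{y-1},$$
and
$$\omega=2-\frac{u''}{uj^2},\qquad v=\frac{T''}{j^2}-2\sigma .$$
The first five quantities are positive. Since $y>x_*$,

$$4\varepsilon<1-3\mu.\tag{9}$$

Differentiate $u=\tau(1-1/y)$ twice, using $\log y=\log x+\mu T$. This gives $\zeta+\mu\sigma=y-1$ and
$$\omega=2(1-\varepsilon\sigma)+(y-1)+\frac{\zeta^2}{y-1}-\varepsilon v.$$
In particular,

$$\zeta=(y-1)(1-\varepsilon\sigma),\qquad \omega\ge2(1-\varepsilon\sigma)-\varepsilon v.\tag{10}$$

Differentiating $T=\log(1-w)-\log\delta$ gives $T'=1/\delta+\rho j$, so $\sigma>\rho$. Differentiating again gives

$$v=v_0-\rho\omega,\qquad v_0:=\sigma^2-2(1+\rho)\sigma+2\rho.\tag{11}$$

Finally, differentiating $Y=ux$ gives

$$\dot Y\sigma=Y(1+\zeta+r),\qquad r:=e^{-T}/x\le1-\rho.\tag{12}$$

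**Step 2: the case $\omega\le0$.** Use $u$ as the coordinate on the curve. In this step, subscripts $u$ denote total derivatives. We have
$$2x_u+ux_{uu}=\omega/(\tau u')\le0 .$$
Since $\varphi$ is increasing and concave, it follows that $(u\varphi)_{uu}\le0$. It also follows that $x_{uu}\le0$, so $(x^{-\alpha})_{uu}\ge0$.

Let $z=\log x$. From $\mu T=\log\tau-\log w-z$ we get $\mu T_u<1/w$ and
$$\mu T_{uu}\ge\frac1{w^2}+z_u^2+\frac{2z_u}u\ge\frac{2\tau z_u}{wu}.$$
Therefore $T_{uu}\ge2T_uA_u/Y>0$, and so $(e^{\theta T})_{uu}>0$.

For $P$, use $\dot h\ge-\nu\delta$, $\delta T_u=A_u+e^{-T}$ and $h>Y$:
$$e^{-\theta T}P_{uu}=hT_{uu}+(\theta h+\dot h)T_u^2+2\nu e^{-T}T_u\ge T_uA_u\Big(\frac{2h}Y-\nu\Big)>0 .$$
Thus $(N-c_0u\varphi)_{uu}>0$, as required. From now on assume $\omega>0$.

**Step 3: at a critical point, $\sigma+\zeta>2$.** We may assume $\sigma<2$. Then $\theta T'=\theta\sigma j<j$. So both $e^{\theta T}$ and $x^{-\alpha}$ have smaller logarithmic derivative than $u\varphi$. Since $N$ and $u\varphi$ have equal logarithmic derivatives,
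$$u(P/u)'\ge P\,(\log\varphi)'.$$

By (3), the left side divided by $j$ is
$$2e^{\theta T}Y(\zeta+\theta\sigma)+\beta(e^{\theta T}Y\sigma-J^0)\le e^{\theta T}Y\big(2\zeta+(1+\mu)\sigma\big).$$

For the right side, (3), (4) and $\theta\le\mu$ give $P\ge2e^{\theta T}Y(1+1/y)$. Also $\varphi(x)\le x^{1-\alpha}\log x$, so
$$\frac{(\log\varphi)'}j\ge\frac\zeta{\log x}\ge\frac\zeta{\log y}\ge\frac{2y\zeta}{y^2-1}.$$
Combining these bounds with (10),
$$2\zeta+(1+\mu)\sigma\ge\frac{4\zeta}{y-1}=4-4\varepsilon\sigma .$$
By (9), $1+\mu+4\varepsilon<2$. Hence $\sigma+\zeta>2$.

**Step 4: the term $P$.** Define the linear operator
$$\mathcal Df=\frac{u\,(f/u)''}{j^2}=\frac{f''-2jf'}{j^2}+\omega f .$$
Since $\varphi$ is concave, $\mathcal D(u\varphi)\le0$. It therefore suffices to prove $\mathcal DN>0$.

Using $Y=ux$ in the first line below, and $J=J^0-uJ^1$ with (12) in the second, we find
$$
\begin{aligned}
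\mathcal D(e^{\theta T}Y)&=\theta e^{\theta T}Y\,[\,v+\theta\sigma^2+2\sigma(1+\zeta)\,],\\
\mathcal DJ&=e^{\theta T}Y\,[\,v+\theta\sigma^2+\sigma(1+\zeta-r)\,]+\omega J^0 .
\end{aligned}
$$
Since $2\theta+\beta=1+\mu$, equations (3) and (11) give

$$\mathcal DP\ge(1+\mu)e^{\theta T}Y\,[\,v_0+\sigma(1+\zeta-r)\,]+\omega\,[\,\beta J^0-(1+\mu)\rho e^{\theta T}Y\,].\tag{13}$$

By $r\le1-\rho$ and Step 3, the first bracket is at least
$$(\sigma-2)(\sigma-\rho)+\sigma\zeta\ge(\sigma-\rho)(\sigma+\zeta-2)>0 .$$

For the second bracket, note that $\langle T\rangle\ge m$ and
$$e^{-\theta T}J^1=m-\frac\theta{1-\theta}(\langle T\rangle-m),\qquad \frac{x-1}2>2\mu>\frac\theta{1-\theta}.$$
With (4), these give $e^{-\theta T}J^0\ge um(1+x)/2$. Since $w=B/x<B$, we also have $\rho Y\le\rho(A-w)=um$. Finally,
$$\beta\,\frac{1+x}2\ge\frac{(1-\mu)^2}{1-3\mu}\ge1+\mu .$$
So the second bracket in (13) is nonnegative, and $\mathcal DP>0$.

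**Step 5: the other terms of $N$.** Directly,
$$\mathcal D(x^{-\alpha})=x^{-\alpha}\big(\alpha(\alpha+1)\zeta^2+2\alpha\zeta+\omega\big)>0,\qquad \mathcal D(e^{\theta T})\ge e^{\theta T}(\theta v+\omega).$$
The last expression is positive if $v\ge0$. If $v<0$, then $\omega\ge2(1-\varepsilon\sigma)>0$ by (10), and
$$\theta v+\omega\ge\mu v_0+(1-\mu\rho)\omega\ge\mu(\sigma^2-4\sigma)+2(1-\varepsilon\sigma).$$
This is positive for $\sigma\ge4$. For $\sigma<4$ it exceeds $-4\mu+6\mu>0$, by (9). Hence $\mathcal DN>0$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

If $\mu\ge1/3$ or $\tau\ge(1-3\mu)/(1+\mu)$, then (5) and Lemma 5 give (a). Assume otherwise.

**Counting the orbits.** By Proposition 6, every critical point of $R$ is a strict local minimum, so there is at most one. By (4), $R(\tau x_*)>c$. Also $R\to\infty$ as $A\to1$.

By (8), the equation $R=c$ therefore has zero, one or two solutions according as $\kappa>\kappa_c$, $\kappa=\kappa_c$ or $\kappa<\kappa_c$. Lemma 5 shows that there are no other periodic orbits, and it proves (a) and (b).

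In case (c) there are two fixed points $p_-<p_+$, with $R'<0$ at $p_-$ and $R'>0$ at $p_+$.

**Stability.** At a fixed point,
$$\det\Phi'=\frac{G_xU_u}{\tau F_A}=x^{-1-\alpha}\,\frac w\tau\,e^{-(1+\theta)T}\,\frac{\theta\kappa+\nu Y}{\theta\kappa+h}\in(0,1).$$
The matrix $\Phi'$ is positive. So its eigenvalues satisfy $0<\chi_2<\chi_1$ and $\chi_2<1$.

Let $\gamma(A)=(A/\tau,u(A))$ parametrize the curve (6). Along it, $G-F=u\varphi\,(c-R)$. Differentiating at a fixed point gives
$$(\Phi'-\mathrm{Id})\gamma'=-\frac{u\varphi R'}{F_A}\,\big(1/\tau,\ U_A\big).$$
Both $\gamma'$ and $(1/\tau,U_A)$ are positive vectors. Pairing with a positive left eigenvector $\ell$ for $\chi_1$ shows that $\chi_1-1$ has the sign of $-R'$. Hence $p_-$ is a hyperbolic saddle, and $p_+$ attracts a neighbourhood geometrically.

**The threshold.** Let $\mathcal E\subset\mathcal X$ be the set of endless starting points. By Lemma 4, any point above a point of $\mathcal E$ is in $\mathcal E$.

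The set $\mathcal E$ is also closed in $\mathcal X$. Indeed, if $p=(x,u)\in\mathcal E$, then $G(\Phi(p))>\kappa$, so the first coordinate of $\Phi(p)$ exceeds $1+\kappa/(c\tau)$. Thus $G(p)\ge F(\tau+\kappa/c,u)$. Limits of points of $\mathcal E$ therefore lie in $\mathcal U$, and by continuity so do all their iterates.

Fix $u$. Points with $x$ near $1$ are not in $\mathcal U$. As $x\to\infty$, $\Phi(x,u)\to(1/\tau,\tau)$, which is strictly above $p_+$. So the endless values of $x$ form a half-line $[x_c,\infty)$ with $x_c>1$. The basin of $p_+$ is open, so the orbit of $(x_c,u)$ converges to $p_-$.

Two distinct ordered points cannot both converge to $p_-$. If they did, the differences $d_k$ of their iterates would be positive vectors tending to zero. With $\ell$ taken at $p_-$, they would satisfy $\ell\cdot d_{k+1}=(\chi_1+o(1))\,\ell\cdot d_k$. This is impossible because $\chi_1>1$.

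So every $x>x_c$ leads to $p_+$. Take $D_c(u)=G(x_c,u)$. ∎

### Proof of Theorem 2

Let $q$ be the shorter queue at the start of a half-cycle. Integrating (1) shows that the shorter queue at the start of the next one is

$$q_{\rm new}=x^{-\alpha}\big(e^{-\theta T}q+\lambda\langle T\rangle+\kappa\big)-(1-\lambda)\frac{1-x^{-\alpha}}\theta+c\,(\tau-u_{\rm new})\varphi(x),$$

where $x=A/\tau$. On $\Gamma_\pm$ this is an affine contraction, and by (2) its fixed point is $(\lambda-\lambda_\pm)/\theta$. Along a reduced solution converging to $\Gamma_\pm$ the coefficients converge, so $q$ converges to the same value. The convergence is geometric when that of the coefficients is.

If $q$ and $q_{\rm new}$ are positive, then both queues are positive throughout the half-cycle. This is clear in the sharing phase. In the release phase, $(e^{\theta t}q_i)^{\textstyle\cdot}=e^{\theta t}f_i(t)$ with $f_i$ decreasing, so $e^{\theta t}q_i$ is smallest at an endpoint. With Theorem 1, this proves the general assertions.

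In the example, $c=9$ and $\alpha=0.1$. Equation (6) and the bounds $2u(1+x)\le P\le2Te^{\theta T}$ give the following values.

| $x$ | $u$ | $T$ | $\varphi(x)$ | $R$ |
|---|---|---|---|---|
| 5 | (0.00800, 0.00802) | (0.0492, 0.0494) | (3.61, 3.62) | > 9.6 |
| 6 | (0.00833, 0.00835) | (0.0601, 0.0603) | (4.46, 4.47) | < 8.3 |
| 80 | (0.0098, 0.01) | (1.60, 1.61) | (56.2, 56.3) | < 6.3 |

So there are two orbits, with $5<x_-<6$ and $80<x_+<100$.

For $\Gamma_-$, the numerator of (2) lies in $(0.0021,0.0026)$ and the denominator in $(0.174,0.198)$. Hence $0.985<\lambda_-<0.9895$.

For $\Gamma_+$, we have $1-\lambda_+>(1-e^{-0.016})/(1.585-e^{-0.016})>0.026$.

Thus $\lambda_+<0.98<\lambda_-<0.99=1-\tau$. ∎

## 5. Proof of Theorem 3(a)

We first record two bounds that hold for every $\mu$. Let $S=Q_1+Q_2$, and let $I_i$ be the number of idle servers in pool $i$. Balancing the stationary flow across a level gives, for large $n$,

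$$\theta(k+1)\Pr(S=k+1)\le2\lambda n\Pr(S=k),\qquad \lambda n\Pr(I_i=k+1)\le(n-k)\Pr(I_i=k).\tag{14}$$

In particular, the event $\{S>2.5n/\theta\}$ makes an exponentially small contribution to every moment of $S$. The total jump rate $\Lambda$ is at most $4n+\theta S$. So for every function of polynomial growth, the generator $\mathcal L$ applied to it has stationary mean zero.

Put $X_i=Q_i-I_i$, $W=X_2-X_1$ and $Z=Z_{12}+Z_{21}$. Each transition consists of a *basic event* (an arrival, completion or abandonment), possibly followed by a *transfer* of a customer into the other pool. Entering one's own pool does not change $X_i$.

A basic event changes one $X_i$ by $\pm1$. The basic events give $X_i$ the drift
$$-(1-\lambda)n-\psi(X_i)+\nu Z_{ji}\quad(j\ne i),\qquad \psi(s)=\theta s^+-s^- .$$
The function $\psi$ has slope at least $\theta$.

Let $d=\kappa n/2$. Define $f(s)=|s|$ for $|s|\ge d$, and $f(s)=(s^2+d^2)/(2d)$ otherwise. By the routing rules, a transfer occurs only when $|W|\ge\kappa n-1$ before the event. It lowers $|W|$ by $2$ and raises $Z$ by $1$. So for large $n$, transfers do not change
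$$V=f(W)+2Z.$$
Since $|f'|\le1$ and $f''\le1/d$,
$$\mathcal LV\le-\theta d\,\mathbf 1\{|W|\ge d\}+(1-3\mu)Z+\frac\Lambda{2d}.$$

For $\mu\ge1/3$, taking stationary means gives $\Pr(|W|\ge d)=O(1/n)$. The transfer rate $\Lambda_*$ is at most $\Lambda\mathbf 1\{|W|\ge d\}$. Flow balance for $Z$ now yields
$$\mu\,\mathbb EZ=\mathbb E\Lambda_*=O(1).$$

Finally, let $\hat X_i=X_i+(1-\lambda)n$. Then
$$\mathcal L\hat X_i^2\le-2\theta\hat X_i^2+2|\hat X_i|(Z+\Lambda_*)+4\Lambda .$$
Since $|\hat X_i|\le n+S$, we obtain $\mathbb E\hat X_i^2=O(n)$. Thus $Z/n\to0$ and $X_i/n\to-(1-\lambda)$ in probability. As $Q_iI_i=0$, this means $\pi_n\Rightarrow\delta_{\xi^*}$. ∎

## 6. Proof of Theorem 3(b)

We show that within a fixed time an oscillation starts with probability at least $e^{-25\tau^{2/3}n}$, but stops with probability at most $Ce^{-c_1\tau^{1/2}n}$.

All states are now scaled by $n$. Since $\mu<1/3$, we have $c>2$. Fix $\eta\in(0,10^{-3}]$, depending only on $\mu$, such that

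$$c(1-\eta)(\tfrac12-7\eta)-4\eta\ge1+\eta.\tag{15}$$

We take $\tau$ small in terms of $\mu$, and then $n$ large. Constants $C$ may depend on everything except $n$ and the initial state.

Let $H_0=(4/\mu)\log(1/\tau)$. Let $\mathcal B_s$ consist of the states with
$$\Delta\ge s,\qquad b\le\tau,\qquad q_1\ge s/10,\qquad q_1+q_2\le3/\theta,$$
together with their mirror images.

### 6.1 Amplification

**Lemma 7.** Let $0<s\le\eta$, $H\ge H_0$ and $\tau^{3/4}H\le\eta s$. From any state in $\mathcal B_s$, the chain completes a sharing phase and a release phase with positive queues, and ends in $\mathcal B_{(1+\eta)s}$ at a time in $[s/3,\ 2/\theta+H]$. The probability that this fails is at most
$$Ce^{-n\eta^2s^2/(200H)}+e^{-n\mu\tau H/2}.$$
The same conclusion holds, without exception, for the fluid solution.

*Proof.* Put $d=\eta s$. Each of $\kappa$, $\tau H$, $\theta H$ and $(1-\lambda)H$ is at most $d$.

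Stop the chain if a queue empties or $q_1+q_2$ exceeds $4/\theta$. The estimates below show that neither happens. Until then the jump rate is at most $8n$. Each of $q_1$, $q_2$, $\Delta$, $q_1+q_2$ and $a$ follows its drift from (1), plus a martingale with jumps at most $1/n$.

Apply Bernstein's martingale inequality on blocks of length $H$. Outside an event of probability $Ce^{-nd^2/(200H)}$, these martingales oscillate by at most $d$ on every subinterval of $[0,2/\theta+H]$ of length at most $H$. We work on this good event.

Integration by parts bounds each error term $\int_0^te^{-\theta(t-r)}dM(r)$ by $2d$ when $t\le H$. Splitting into unit intervals bounds it by $2d(1+\langle t\rangle)$ in general. The same bounds hold from any starting time. In particular,

$$q_1(t)+q_2(t)\le3/\theta-(1-2d)\langle t\rangle+2d.\tag{16}$$

*Sharing.* Let $t_1$ be the first time that $\Delta\le\kappa$. Before $t_1$, the process $b$ cannot increase, $a$ cannot decrease, and $1-\tau\le2-\nu a-\nu b\le2$. Hence
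$$\Delta(t)\le(3/\theta)e^{-\theta t}-(1-\tau-2d)\langle t\rangle+2d,$$
which gives $t_1\le2/\theta$.

For $t\le t_0:=(\frac12-3\eta)s$ we have $\Delta(t)\ge(1-\eta)s-2t-2d>\kappa$. So $t_1>t_0>s/3$. From $a(t_0)\ge t_0(1-a(t_0))-d$ we get
$$a(t_1)\ge a(t_0)\ge(\tfrac12-5\eta)s>\tau .$$
Also $q_1(t)\ge s/10+\langle t\rangle/2-2d$ during this phase. So both queues stay positive, and both are at least $0.22s$ at time $t_1$.

*Release.* Let $t_2$ be the first time after $t_1$ that $a\le\tau$. Consider $t_1\le t\le\min(t_2,t_1+H)$. On this interval $g_2=0$ and $b\le\tau$, although $g_1$ may switch on again.

The drift of $q_1$ is at least $-(1-\lambda)-\theta q_1$, so $q_1\ge0.22s-4d$. The corresponding drift bound holds for $q_2$ whenever $q_2<q_1$. Applying it from the last time that $q_2\ge q_1$ gives $q_2\ge0.22s-8d-1/n\ge s/5$.

Since $g_1\ge0$, we also have

$$\Delta(t)\le4d-\nu(1-\eta)\int_{t_1}^ta,\qquad \mu\int_{t_1}^ta\ge a(t_1)-a(t)-d.\tag{17}$$

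Suppose $t_2>t_1+1$. Then $\int_{t_1}^{t_1+1}a\ge s/5$: either $a\ge s/5$ throughout, or the second inequality in (17) applies at a time when $a<s/5$. By the first inequality, $\Delta<0$ from time $t_1+1$ on. So no further class-2 customer enters pool 1.

Thus $t_2>t_1+H$ requires $k=\lceil\tau n\rceil$ of the at most $n$ class-2 customers in pool 1 at time $t_1+1$ to stay in service for a time $H-1$. This has probability at most

$$\binom nk e^{-\mu(H-1)k}\le\big(e^{1-\mu(H-1)}/\tau\big)^k\le e^{-n\mu\tau H/2}.\tag{18}$$

Otherwise, (17) and (15) give $-\Delta(t_2)\ge(1+\eta)s$. We also have $a(t_2)\le\tau$, $q_2(t_2)\ge s/5$, and $q_1+q_2\le3/\theta$ by (16). So the state at $t_2$ lies in $\mathcal B_{(1+\eta)s}$.

For the fluid solution the martingales vanish, and the release phase lasts at most $\mu^{-1}\log(1/\tau)<H$. ∎

### 6.2 Starting an oscillation

Put $s_0=\tau^{2/3}$. Let $\mathcal K$ be the set of states with total scaled idleness at most $s_0$ and $q_1+q_2\le2.5/\theta$. For small $\tau$ we have $1-\lambda<s_0/4$. So (14) gives $\pi_n(\mathcal K)\to1$.

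**Lemma 8.** There is $L_0$, independent of $n$, such that from every state in $\mathcal K$ the chain visits $\mathcal B_\eta$ by time $L_0$ with probability at least $e^{-25s_0n}$.

*Proof.* While the jump rate is at most $8n$, the probability that $K$ prescribed arrivals and no other events occur in a time $s_0$ is at least

$$e^{-8ns_0}(\lambda ns_0)^K/K!\,.\tag{19}$$

We use four stages.

1. Prescribe $\lceil2s_0n\rceil$ arrivals of each class. By (19) this has probability at least $e^{-15s_0n}$. At most $s_0n$ customers can enter service, so both queues are then at least $s_0$.

2. Wait until either $\Delta\ge0$ and $b\le\tau$, or $\Delta\le0$ and $a\le\tau$. No transfer occurs before this time, and it has arrived once $a,b\le\tau$. We use the queue estimates from the release phase of Lemma 7, with $s=s_0$ and $H=H_0$, together with (18). With probability tending to one, the wait is at most $H_0$, both queues stay above $s_0/2$, and $q_1+q_2\le2.5/\theta+1$.

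3. Prescribe $\lceil s_0n\rceil$ arrivals, of class 2 in the first case of stage 2 and of class 1 in the second. This has probability at least $e^{-9s_0n}$, and it puts the chain in $\mathcal B_{s_0}$.

4. For small $\tau$ we have $\tau^{3/4}H_0\le\eta s_0$. Apply Lemma 7 with $H=H_0$ and $s=s_0,\ (1+\eta)s_0,\dots$. With probability tending to one, the chain reaches $\mathcal B_\eta$ after a number of half-cycles that does not depend on $n$.

The strong Markov property gives the claim. ∎

### 6.3 The stationary chain oscillates

For small $\tau$, Lemma 7 applies with $s=\eta$ and $H=\tau^{-1/2}$. Its failure probability is then at most $Ce^{-c_1\sqrt\tau\,n}$, where $c_1>0$ depends only on $\mu$.

Fix $L\ge\max(L_0,\ 2/\theta+\tau^{-1/2})$. For the stationary chain, let $E_0$ and $E_1$ be the events that it visits $\mathcal B_\eta$ during $[0,L]$ and during $[L,2L]$.

After a visit in $[0,L]$, at most $3L/\eta+1$ successful half-cycles produce a visit in $[L,2L]$. Hence
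$$\Pr(E_0\setminus E_1)\le Ce^{-c_1\sqrt\tau\,n}.$$
On the other hand, Lemma 8 and the Markov property at time $L$ give
$$\Pr(E_1\setminus E_0)\ge e^{-25s_0n}\big(\Pr(E_0^c)-\pi_n(\mathcal K^c)\big).$$
The two left sides are equal by stationarity. For small $\tau$ we have $25\tau^{2/3}<c_1\tau^{1/2}$. Therefore

$$\Pr(E_0)\to1.\tag{20}$$

### 6.4 Identifying the limit

**There are two orbits.** Evaluate (7) at $A=\tau^{2/3}$ and let $\tau\to0$. Uniformly over the allowed parameters, $x\to\infty$, $u\sim\tau$, $\varphi(x)\sim x$, $T\sim A$ and $\kappa=o(A)$. Since $P\le2Te^{\theta T}$, we get $\limsup R\le2<c$. Thus $\kappa<\kappa_c$ for small $\tau$.

**Fluid solutions from $\mathcal B_\eta$ converge to $\Gamma_+$.** By Lemma 7, every fluid solution started in $\mathcal B_{\eta/2}$ is an endless oscillation. Hence $D_c(u)\le\eta/2$ for every $u$.

A solution started in $\mathcal B_\eta$ begins each later half-cycle with $D\ge\eta$ and with shorter queue at least $\eta/10$. By Theorem 1 and the proof of Theorem 2, it converges to $\Gamma_+$, and $(\lambda-\lambda_+)/\theta\ge\eta/10$.

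**The chain follows these solutions.** Suppose that initial states in $\mathcal B_\eta$ converge to $\xi$. We claim that the chain converges in probability, uniformly on compact time intervals, to the fluid solution $\xi(\cdot)$ from $\xi$.

By Lemma 7 the queues stay positive and bounded with probability tending to one. The martingales vanish in the limit and the drifts are bounded. So the paths are tight, with Lipschitz limits.

In the first sharing phase, $b\le\tau$ holds exactly in the chain. So every limit follows the sharing equations until $\Delta=\kappa$. At that time $a>\tau\ge b$. While $a>\tau$, we have $\dot\Delta\le-\theta\Delta-\nu(a-b)$, whatever the limiting value of $g_1$. So the limit leaves $\Delta=\kappa$ downwards at once and follows the release equations.

The limit reaches $a=\tau$ with nonzero speed, so the hitting times in the chain converge. At those times the chain is again in $\mathcal B_\eta$. Induction over half-cycles proves the claim.

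**Conclusion.** By (20) and compactness of $\mathcal B_\eta$, every subsequence has a further subsequence along which the state of the stationary chain at its first visit to $\mathcal B_\eta$ converges in law, say to $\xi$.

Let $f$ be bounded and continuous. By stationarity, $\pi_nf$ is the expected time average of $f$ over $[0,t]$. The first visit occurs by time $L$ with probability tending to one. So along this subsequence,
$$\limsup_n\Big|\pi_nf-\mathbb E\,\frac1t\int_0^tf(\xi(r))\,dr\Big|\le\frac{2L\|f\|_\infty}t .$$
As $t\to\infty$, the time average converges to the average of $f$ over one period of $\Gamma_+$, for every $\xi\in\mathcal B_\eta$. Dominated convergence completes the proof. ∎

## 7. Scope

Theorems 1 and 2 concern the switching model of [1], which is stopped when a queue empties or the half-cycle pattern ends. They make no claim about the fluid dynamics after that time. Theorem 3 concerns the full Markov chain, including its behaviour at empty queues. For $\mu<1/3$, the exact boundary of the parameter region where $\pi_n$ concentrates on $\Gamma_+$ remains open.
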